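\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dm}{\diamond}
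\newcommand{\angl}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Forests, small balls, Borel sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The forest expansion of Friz, Gatheral and Radoi\v{c}i\'c needs exponential moments in order to converge, and lognormal volatility models do not have them. We show that in the rough Bergomi model with non-positive correlation the forests nevertheless determine the exact law of the price. Reordered by powers of the volatility of volatility, the expansion of the characteristic function diverges at almost every frequency, but it is Borel summable to the true value at every frequency, for every maturity and every size of the volatility of volatility. The method also gives a general theorem: on any Gaussian space, the small-noise expansion of a functional that is holomorphic and of exponential growth on a tube is Borel summable. Both proofs use an adapted change of variables that compresses Wiener space into a ball. Applications include the Bergomi--Guyon smile expansion in uncorrelated models, VIX futures and the KPZ equation with smooth noise.
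\end{abstract}

\section{Introduction}

\subsection{Statements of main results}

Fix a horizon $T<\infty$ and a Brownian filtration. Let $Y$ be a martingale with $Y_0=0$ and moments of all orders, and let $X=Y-\frac12\angl{Y}$ be the associated log-price. With the diamond product $(U\dm V)_t=\E_t\angl{U,V}_{t,T}$, define forests by
\begin{equation}\label{eq:forests}
\mG^2=\tfrac12z(z-1)\,Y\dm Y,\qquad
\mG^k=\tfrac12\sum_{j=2}^{k-2}\mG^{k-j}\dm\mG^j+z\,Y\dm\mG^{k-1}\quad(k>2).
\end{equation}
The expansion of \cite{AGR,FGR} reads $\log\E e^{zX_T}=\sum_{k\ge2}\mG^k_0$. Its main use is to generate, to all orders, the Bergomi--Guyon expansion \cite{BG} in the volatility of volatility. In Bergomi-type models, however, $X_T$ has no exponential moments, and the identity has only a formal meaning. The question we address is whether the trees still determine the left-hand side, and by what formula. The answer is Borel summation. Put
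\[
\Sigma=\{\eps\ne0:|\arg\eps|<\pi/4\},\qquad
\Sigma_r=\{\eps\in\Sigma:\re\eps^{-2}>r^{-2}\},\qquad\Sigma_\infty=\Sigma .
\]

\begin{definition}\label{def:borel}
Let $0<r_0\le\infty$. A function $f$ is the \emph{Borel sum} of $\sum c_n\eps^n$ on $(0,r_0)$ if it extends holomorphically to $\Sigma_{r_0}$ and, for each $r<r_0$, there is $C$ such that
\begin{equation}\label{eq:gevrey}
\Big|f(\eps)-\sum_{n<N}c_n\eps^n\Big|\le C^{N+1}\,\Gamma(1+N/2)\,|\eps|^N,\qquad\eps\in\Sigma_r,\ N\ge0 .
\end{equation}
\end{definition}

By the Nevanlinna--Sokal theorem (\cite{Sokal}; see Section \ref{sec:borel}), such an $f$ can be computed from its coefficients. The series $\hat f$ below converges for small $t>0$, continues analytically along $(0,\infty)$, and
\begin{equation}\label{eq:laplace}
f(\eps)=\int_0^\infty e^{-t}\hat f(\eps^2t)\,dt\quad(0<\eps<r_0),\qquad
\hat f(t)=\sum_{n\ge0}\frac{c_n\,t^{n/2}}{\Gamma(1+n/2)},
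\end{equation}
the integral being absolutely convergent. We write $[\eps^n]$ for the $n$-th Taylor coefficient at zero. Our first result holds on every Gaussian space.

\begin{theorem}[Gaussian functionals]\label{thm:tube}
Let $W$ be a centred Gaussian vector in a real separable Banach space $E$. Let $F(\eps,x)$ be holomorphic for $|\eps|<r_0\le\infty$ and $x\in E\oplus iE$ with $\|\im x\|<\delta_0$, and assume $|F(\eps,x)|\le Ce^{C\|x\|}$ there. Set $f(\eps)=\E F(\eps,\eps W)$ for $0<\eps<r_0$.

\noindent(i) The function $f$ extends holomorphically to $\Sigma\cap\{|\eps|<r_0\}$. If $|F|\le1$, then
\begin{equation}\label{eq:smallball}
|f(\eps)|\le\PP\big(|\im\eps|\,\|W\|<\delta_0\big)^{-(\im\eps)^2/\re(\eps^2)} .
\end{equation}
(ii) On $(0,r_0)$, $f$ is the Borel sum of the series with coefficients $c_n=\E\,[\eps^n]F(\eps,\eps W)$.
\end{theorem}

The bound \eqref{eq:smallball} does not involve the dimension. No bound of this kind holds for $\re\eps^2<0$, as $F(x)=\cos(nx)/\cosh(n\delta_0)$ shows.

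Theorem \ref{thm:tube} covers uncorrelated volatility models (Section \ref{sec:smile}). Correlation brings in an It\^o integral, which for rough volatility is not even a continuous functional of the noise, and the answer then depends on a sign. Let $H\in(0,\frac12]$, $\alpha=H+\frac12$, $\rho\in(-1,1)$, $\bar\rho=\sqrt{1-\rho^2}$, and let $\xi_0$ be continuous and positive on $[0,T]$. For independent Brownian motions $B,B^\perp$ put
\[
Kh(t)=\int_0^t\frac{(t-s)^{\alpha-1}}{\Gamma(\alpha)}h(s)\,ds,\qquad
W_t=\int_0^t\frac{(t-s)^{\alpha-1}}{\Gamma(\alpha)}\,dB_s,\qquad v(t)=\E W_t^2 .
\]
The \emph{rough Bergomi model} \cite{BFG} with volatility of volatility $\eps$ is
\begin{equation}\label{eq:model}
\sigma_t=\sqrt{\xi_0(t)}\,e^{\eps W_t-\eps^2v(t)},\qquad dY=\sigma\,(\rho\,dB+\bar\rho\,dB^\perp).
\end{equation}
Each forest $\mG^k_0$ is an entire function of $\eps$, and only finitely many of them contribute to a given power of $\eps$ (Proposition \ref{prop:reorder}). We can therefore define the \emph{reordered forest series}
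\begin{equation}\label{eq:series}
\sum_{n\ge0}c_n(z)\eps^n:=\exp\Big(\sum_{n\ge0}\Pi_n(z)\eps^n\Big),\qquad
\Pi_n(z):=\sum_{k\ge2}[\eps^n]\,\mG^k_0 .
\end{equation}

\begin{theorem}[Rough Bergomi]\label{thm:bergomi}
(i) Let $\rho\le0$ and $0\le\re z<1/(1-\rho^2)$. Then $e^{zX_T}$ is integrable for every $\eps>0$, and $\eps\mapsto\E e^{zX_T}$ is the Borel sum of \eqref{eq:series} on $(0,\infty)$. In particular, \eqref{eq:laplace} gives the characteristic function of $X_T$ at every frequency and for every $\eps>0$.

\noindent(ii) For every $\rho$, the series \eqref{eq:series} has radius of convergence zero for all $z\in\CC$ outside a set of logarithmic capacity zero.

\noindent(iii) For every $\rho>0$, the conclusion of (i) is false at $z=1$.
\end{theorem}

There is no smallness condition on $T$, $\eps$, $\rho$ or $\im z$. The strip in (i) cannot be widened, since $e^{zX_T}$ is not integrable for $\re z<0$ (Section \ref{sec:div}) or for $\re z>1/(1-\rho^2)$ \cite{Gassiat}. Fourier inversion turns (i) into an exact formula for vanilla prices in terms of trees, see \eqref{eq:price}.

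\subsection{Reordering the forests}

Conditionally on $B$, the log-price is Gaussian, and $\E[e^{zX_T}\,|\,B]=e^{\Xi}$ with
\begin{equation}\label{eq:Xi}
\Xi=\Xi(\eps)=z\rho\int_0^T\sigma\,dB-\tfrac12(z-\bar\rho^2z^2)\int_0^T\sigma^2dt .
\end{equation}
The process $\sigma$ is an entire function of $\eps$ with values in $L^p(\Omega\times[0,T])$ for every $p<\infty$. Hence $\Xi$, $Y_T$ and $\angl Y_T$ are entire with values in every $L^p(\Omega)$.

\begin{proposition}\label{prop:reorder}
We have $[\eps^n]\mG^k_0=0$ for $k>\max(2,3n)$, and $c_n(z)=\E\,[\eps^n]e^{\Xi}$. Moreover $e^{-\Pi_0(z)}c_n(z)$ is a polynomial in $z$ of degree at most $3n$.
\end{proposition}

\begin{proof}
By \cite[Theorem 1.1(i)]{FGR}, $\mG^k_0$ is the coefficient of $s^k$ in the formal series $\log\E\exp(szY_T-\frac12s^2z\angl Y_T)$. In particular it is entire in $\eps$. Conditioning on $B$ in each moment turns this series into $\log\E e^{\Xi_s}$, where $\Xi_s$ is \eqref{eq:Xi} with its two terms multiplied by $s$ and $s^2$ respectively.

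Write $\Xi_s=\sum_j\eps^j\Xi_{s,j}$. Then $e^{\Xi_{s,0}}$ is the product of $\exp(\frac12s^2z(z-1)\int_0^T\xi_0)$ and the Cameron--Martin density of the drift $sz\rho\sqrt{\xi_0}$. After this drift is added to $B$, the variable $\Xi_{s,j}$, $j\ge1$, is a polynomial of degree at most $j+2\le3j$ in each of $s$ and $z$. So $\E[\eps^n]e^{\Xi_s}$ is $\exp(\frac12s^2z(z-1)\int_0^T\xi_0)$ times a polynomial of degree at most $3n$ in each of $s$ and $z$. For $n\ge1$ this degree bound passes to the $n$-th coefficient of the formal logarithm in $\eps$. This proves the first claim, and setting $s=1$ gives the others.
\end{proof}

For instance, the trees $Y\dm Y$ and $Y\dm(Y\dm Y)$ give
\[
\Pi_0=\tfrac12z(z-1)\int_0^T\xi_0\,dt,\qquad\Pi_1=\rho\,z^2(z-1)\int_0^T\xi_0\,K\big(\sqrt{\xi_0}\,\big)\,dt .
\]

\begin{remark}[Idea of the proofs]
For complex $\eps$ the variable $\eps W$ leaves every tube, so one cannot continue $\E F(\eps,\eps W)$ under the expectation. We first make a real, adapted change of variables that maps a ball $\{\|W\|\le R\}$ onto almost all of Wiener space. The unbounded part of the noise is then carried by a drift, which stays real when $\eps$ becomes complex; see \eqref{eq:rep}. In the correlated case we add complex drifts that control the phase of $\sigma$ where $\sigma$ is large.
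\end{remark}

\section{Proofs}

Time integrals without limits are over $[0,T]$, $\|\cdot\|_2$ is the norm of $L^2[0,T]$, and $\cE$ is the stochastic exponential.

\subsection{Borel sums}\label{sec:borel}

The Nevanlinna--Sokal theorem is usually stated for integer powers of $\eps^2$, so we recall why \eqref{eq:gevrey} implies \eqref{eq:laplace}. For $N\ge1$ and $x>r^{-2}$ let
\[
R_N(u)=\frac1u\Big(f(u^{-1/2})-\sum_{n<N}c_nu^{-n/2}\Big),\qquad
\hat R_N(t)=\frac1{2\pi i}\int_{\re u=x}e^{ut}R_N(u)\,du .
\]
By Cauchy's theorem $\hat R_N$ does not depend on $x$ and has Laplace transform $R_N$. It is $O(e^{xt})$. So $\hat f(t):=\sum_{n<N}c_nt^{n/2}/\Gamma(1+n/2)+\hat R_N(t)$ does not depend on $N$ and satisfies the first identity in \eqref{eq:laplace}. The choice $x=N/(2t)$ shows that $\hat R_N(t)\to0$ for small $t$, which is the second identity. The choice $N=2j+2$ gives $|\hat f^{(j)}|\le C^{j+1}j!$ on compact subsets of $(0,\infty)$, which is analyticity.

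We will obtain \eqref{eq:gevrey} from the following criterion.

\begin{lemma}\label{lem:gevrey}
Let $\delta,c>0$. For $j\ge1$ let $f_j$ be holomorphic on $\{|\eps|<\delta/j\}$ with $|f_j|\le Ce^{-cj^2}$. Let $f$ be holomorphic on $\Sigma_{r_0}$, and assume that for each $r<r_0$,
\begin{equation}\label{eq:approx}
f(\eps)=\sum_{j\le J}f_j(\eps)+O(e^{-cJ^2}),\qquad J=\lfloor\delta/(2|\eps|)\rfloor,\quad\text{as }\eps\to0\text{ in }\Sigma_r .
\end{equation}
Then $f$ is the Borel sum on $(0,r_0)$ of the series with coefficients $c_n=\sum_j[\eps^n]f_j$.
\end{lemma}

\begin{proof}
Put $x_j=j|\eps|/\delta$. The $n$-th Taylor term of $f_j$ is bounded by $Ce^{-cj^2}x_j^n$. If $j\le J$ then $x_j\le\frac12$, and the Taylor remainder of order $N$ is at most $2Ce^{-cj^2}x_j^N$. If $j>J$ then $x_j>\frac12$, and the Taylor polynomial of degree $<N$ is at most $2Ce^{-cj^2}(2x_j)^N$. Also $4x_J\ge1$. For small $\eps\in\Sigma_r$ the left side of \eqref{eq:gevrey} is therefore at most
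\[
C'(4|\eps|/\delta)^N\sum_jj^Ne^{-cj^2}\le(C'')^{N+1}\Gamma(1+N/2)|\eps|^N .
\]
The rest of $\Sigma_r$ is relatively compact in $\Sigma_{r_0}$. There \eqref{eq:gevrey} follows from the boundedness of $f$ and from $|c_n|\le C^{n+1}\Gamma(1+n/2)$.
\end{proof}

\begin{remark}[Composition]\label{rmk:comp}
If $f$ is a Borel sum and $\Phi$ is holomorphic near $c_0$, then $\Phi\circ f$ is the Borel sum of the composed series on some interval $(0,r_1)$. Indeed, for small $c>0$ the partial sum $P_N$ in \eqref{eq:gevrey} stays close to $c_0$ on $\{|\eps|\le c/\sqrt N\}$, uniformly in $N\ge1$. For $|\eps|\le c/(2\sqrt N)$ use Cauchy's estimates for $\Phi\circ P_N$ and $|\Phi\circ f-\Phi\circ P_N|\le C|f-P_N|$. For larger $|\eps|$ bound $\Phi\circ f$ and its partial sum separately. In particular, in Theorem \ref{thm:bergomi}(i), $\log\E e^{zX_T}$ is the Borel sum of $\sum\Pi_n(z)\eps^n$ for small $\eps$.
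\end{remark}

\subsection{Compressing Wiener space into a ball}

In Theorem \ref{thm:tube} we take $T=1$ and $W=\sum_ie_iB^i_1$, where $(e_i)$ is an orthonormal basis of the Cameron--Martin space and $B=(B^i)$ is a family of independent Brownian motions. In Theorem \ref{thm:bergomi} we regard $W$ as an element of $E=C[0,T]$. In both cases we work in the filtration of $B$. The martingale $\E_tW$ is continuous with independent increments. By Fernique's theorem and Doob's inequality, $W^*=\sup_t\|\E_tW\|$ satisfies $\PP(W^*\ge j)\le Ce^{-cj^2}$.

We use pairs $(\tau,A)$, a stopping time and an event, of two types:
\begin{itemize}
\item[(a)] $\tau=0$ and $A=\{\|W\|\le R\}$, for some $R>0$;
\item[(b)] $\tau=\tau_J:=\inf\{t:\|\E_tW\|\ge J\}\wedge T$ and $A=\{\|W\|\le R\}$ with $R=2J$, for a large integer $J$.
\end{itemize}
Let $\pi_t=\PP(A\,|\,\cF_t)$. In case (a), $\pi_\tau=\PP(A)>0$. In case (b), the strong Markov property gives
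\begin{equation}\label{eq:pitau}
\pi_\tau\ge1-\PP(2W^*>J)\ge1-Ce^{-cJ^2}\ge\tfrac12 .
\end{equation}
Define $a$ by $a=0$ up to $\tau$ and $d\pi=\pi a\,dB$ from $\tau$ until $\pi$ hits zero. This is the drift that $B$ acquires after $\tau$ when it is conditioned on $A$. Let
\[
T_n=\inf\Big\{t:\int_0^t|a|^2ds\ge n\Big\}\wedge T,\qquad A_n=\Big\{\int_0^{T_n}|a|^2ds<n\Big\}.
\]
For $\tau\le t\le T_n$ we have $\log\pi_t=\log\pi_\tau+\int_0^ta\,dB-\frac12\int_0^t|a|^2ds$. In particular $\pi_{T_n}>0$, so $A_n\subset A$. On $A$ the martingale $\pi$ never vanishes, so $\|a\|_2<\infty$. Thus $A_n\uparrow A$ up to null sets. Since $\pi_T=1$ on $A$, for every $p\in\CC$,
\begin{equation}\label{eq:broken}
\exp\Big(p\int a\,dB-\tfrac12p^2\|a\|_2^2\Big)=\pi_\tau^{-p}\exp\Big(-\tfrac12(p^2-p)\|a\|_2^2\Big)\quad\text{on }A .
\end{equation}
The processes built from $a$ below are defined on $\bigcup_n[0,T_n]$, which is all of $[0,T]$ on $A$.

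\begin{lemma}\label{lem:compress}
Let $p\ge1$ and $G=-pa+G'$, where $G'$ is real and progressive and $\int_0^{T_n}|G'|^2dt$ is bounded for each $n$. Let $d\Q_n=\cE(-\int G\,dB)_{T_n}d\PP$. Assume that
\[
\|G'\|_{L^2[0,T_n]}\le\tfrac14p\sqrt n+Z_n,
\]
where the laws of $Z_n$ under $\Q_n$ are tight. Then for every measurable $\Psi$,
\[
\E\Psi(B)=\E\Big[\one_A\,\cE\Big(-\int G\,dB\Big)_T\,\Psi\Big(B+\int_0^\cdot G\,dt\Big)\Big],
\]
and one side converges absolutely if and only if the other does.
\end{lemma}

\begin{proof}
The probability $\Q_n$ is equivalent to $\PP$, and $B^n=B+\int_0^{\cdot\wedge T_n}G\,dt$ is a $\Q_n$-Brownian motion. On $A_n^c$,
\[
0\ge\log\pi_{T_n}=\log\pi_\tau+\int_0^{T_n}a\,dB^n+(p-\tfrac12)n-\int_0^{T_n}aG'dt
\ge\log\pi_\tau+\int_0^{T_n}a\,dB^n+\frac n4-\sqrt n\,Z_n .
\]
The stochastic integral has $\Q_n$-variance at most $n$. Hence $\Q_n(A_n^c)\to0$. For bounded $\Psi\ge0$, split $\E\Psi(B)=\E^{\Q_n}\Psi(B^n)$ over $A_n$ and $A_n^c$ and let $n\to\infty$. This gives an equality of measures on path space, and the general case follows.
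\end{proof}

\subsection{Proof of Theorem \ref{thm:tube}}

Write $\bar a=\sum_ie_i\int a^idt\in E$, so that $\|\bar a\|\le C\|a\|_2$. Fix a pair $(\tau,A)$ and $\gamma>0$, and put $p=\gamma/\eps$. For real $0<\eps<\min(\gamma,r_0)$, Lemma \ref{lem:compress} with $G'=0$ and \eqref{eq:broken} give
\begin{equation}\label{eq:rep}
f(\eps)=\E\Big[\one_A\,\pi_\tau^{-p}\,e^{-\frac12(p^2-p)\|a\|_2^2}\,F(\eps,\eps W-\gamma\bar a)\Big].
\end{equation}
For complex $\eps$ the last argument of $F$ has imaginary part $(\im\eps)W$, which is bounded on $A$. If $\re(p^2-p)>0$, the Gaussian factor in $\|a\|_2$ dominates the growth of $F$. So, with $\theta=\arg\eps$, the right side of \eqref{eq:rep} is holomorphic on
\[
\{\eps\in\Sigma:\ |\eps|<r_0,\ R\,|\im\eps|<\delta_0,\ |\eps|\cos\theta<\gamma\cos2\theta\}.
\]
Each of these sets is stable under decreasing $|\theta|$ and meets the real axis in an interval starting at zero. Their pairwise intersections are therefore connected, and the extensions agree on them. The sets of type (a) cover $\Sigma\cap\{|\eps|<r_0\}$. If $|F|\le1$, type (a) gives $|f(\eps)|\le\PP(A)^{1-\re p}$. Letting $\gamma\downarrow|\eps|\cos\theta/\cos2\theta$ and $R\uparrow\delta_0/|\im\eps|$ proves \eqref{eq:smallball}.

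For (ii), fix $\delta<\min(\delta_0,r_0)$ and $r<r_0$. For small $\eps\in\Sigma_r$ use type (b) with $J=\lfloor\delta/(2|\eps|)\rfloor$ and $\gamma=J^2$. Then $R|\eps|\le\delta$ and $|p|\le4J^3/\delta$, so $|\pi_\tau^{-p}|\le2$ by \eqref{eq:pitau}. Also
\[
\re(p^2-p)\ge\gamma^2\Big(\frac1{r^2}-\frac1{\gamma|\eps|}\Big)\ge\frac{\gamma^2}{2r^2}.
\]
The integrand in \eqref{eq:rep} is thus bounded by a constant independent of $\eps$. On $\{W^*<J\}$ we have $\tau=T$, $a=0$ and $\pi_\tau=1$, so there it equals $F(\eps,\eps W)$. This proves \eqref{eq:approx} with $f_j(\eps)=\E[F(\eps,\eps W);\,j-1\le W^*<j]$, and Lemma \ref{lem:gevrey} applies. \qed

\subsection{Three inequalities for the fractional kernel}

Since $\alpha>\frac12$, the operator $K$ is bounded from $L^2[0,T]$ to $C[0,T]$. It is injective. Let $I^{1-\alpha}$ be fractional integration of order $1-\alpha$, with $I^0$ the identity.

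\begin{lemma}\label{lem:kernel}
Let all functions be real and defined on $[0,t]$, with $f\in L^2$.

\noindent(i) If $\Phi$ is convex and $C^1$ with $\Phi(0)=0$, then $\int_0^t\Phi'(Kf)f\,ds\ge I^{1-\alpha}[\Phi(Kf)](t)$.

\noindent(ii) If $y=K\big(Q(y^\circ-y)+f\big)$ with $Q\ge0$ and $Q,y,y^\circ$ bounded, then $\|y\|_\infty\le\|y^\circ\|_\infty+2\|Kf\|_\infty$.

\noindent(iii) Let $\chi$ be non-decreasing, $(1/L)$-Lipschitz and zero near the origin. Then $\chi(Kf)=Kg$ for a unique $g\in L^2$, and $\int_0^tfg\,ds\ge L\int_0^tg^2ds$.
\end{lemma}

\begin{proof}
For $\alpha=1$, parts (i) and (iii) follow from the chain rule, so assume $\alpha<1$ in their proofs.

(i) By density take $f$ smooth and zero near the origin, and extend $y=Kf$ by zero to the left. Marchaud's formula reads
\[
f(s)=D^\alpha y(s)=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty\frac{y(s)-y(s-x)}{x^{1+\alpha}}\,dx .
\]
Convexity gives $\Phi'(y)D^\alpha y\ge D^\alpha\Phi(y)=\frac d{ds}I^{1-\alpha}\Phi(y)$. Now integrate.

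(ii) Let $y_1=y-Kf$ and $m=\|y^\circ\|_\infty+\|Kf\|_\infty$. Then $y_1=Kf_1$ with $f_1=Q(y^\circ-Kf-y_1)$, and $f_1\le0$ where $y_1>m$. Part (i) with $\Phi(x)=(x-m)_+^2$, on every initial interval, gives $y_1\le m$. Symmetrically, $y_1\ge-m$.

(iii) Extend $f$ by zero and let $y=Kf$ on all of $\R$. Then $y$ is continuous, vanishes on $(-\infty,0]$ and tends to zero at $+\infty$. So $\psi=\chi(y)$ has compact support in $(0,\infty)$. Let
\[
\cD(y,\psi)=c_\alpha\iint\frac{(y(x+s)-y(x))(\psi(x+s)-\psi(x))}{|s|^{1+2\alpha}}\,dx\,ds,
\]
normalised by $c_\alpha\int|e^{is\xi}-1|^2|s|^{-1-2\alpha}ds=|\xi|^{2\alpha}$. The increment $y(\cdot+s)-y$ is the convolution of $f$ with an integrable kernel whose Fourier transform is $(e^{is\xi}-1)(i\xi)^{-\alpha}$. By Plancherel, $\cD(y,y)=\int_0^t f^2$. Hence $\cD(\psi,\psi)<\infty$, that is, $\psi\in H^\alpha(\R)$.

Let $g\in L^2(\R)$ have Fourier transform $(i\xi)^\alpha\hat\psi$. Mollifying $\psi$ and using Marchaud's formula shows that $g$ vanishes on $(-\infty,0)$ and that $Kg=\psi$. By Plancherel again, $\cD(\psi,\psi)=\int_\R g^2$ and $\cD(y,\psi)=\int_0^tfg$. Finally, the assumptions on $\chi$ give $\cD(y,\psi)\ge L\,\cD(\psi,\psi)$ by comparison of the integrands.
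\end{proof}

\subsection{Proof of Theorem \ref{thm:bergomi}(i)}

The case $z=0$ is trivial. By conjugation we may assume $\varphi:=\arg z\in[0,\pi/2]$. Dividing $\sigma$ by $\sqrt{\xi_0(0)}$, we write in this subsection
\[
\sigma=e^{\ell+\eps W-\eps^2v},\qquad\Xi=-b\int\sigma\,dB-\Lambda\int\sigma^2dt,
\]
where $\ell$ is continuous with $\ell(0)=0$, $b=-z\rho\sqrt{\xi_0(0)}$ and $\Lambda=\frac12(z-\bar\rho^2z^2)\xi_0(0)$. The hypotheses give $b=|b|e^{i\varphi}$ and $\re\Lambda>0$. It suffices to show that $e^\Xi$ is integrable for $\eps>0$ and that $f(\eps)=\E e^{\Xi(\eps)}$ is the Borel sum of \eqref{eq:series}. Indeed, the first statement at the point $\re z$ gives integrability of $e^{zX_T}$, and then $\E e^{zX_T}=f(\eps)$.

Steps 1--4 set up a family of complex shifts of $B$ and estimate the shifted integrand. Step 5 continues $f$ to $\Sigma$, and Step 6 proves \eqref{eq:approx}.

\paragraph{Step 1: the phase of large volatility.}
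For $|\theta|\le\pi/4$ let $\eta=t_+\theta$ if $\theta\ge0$ and $\eta=t_-\theta$ if $\theta\le0$. Here $t_+\in(0,\frac12]$ is small and $t_-=\max(t_+,4\varphi/\pi-1)\le1$. Then
\begin{equation}\label{eq:angles}
|\varphi+\eta-\theta|\le\frac\pi2,\qquad|\varphi+\eta+\theta|\le\frac{7\pi}8,\qquad
\tfrac12\big(\re be^{i\eta}\big)_-^2<\re(\Lambda e^{2i\eta}).
\end{equation}
The first two inequalities are immediate from the definition. The third holds at $\eta=0$, hence for $\theta\ge0$ if $t_+$ is small. For $\theta\le0$ its left side vanishes, and we need $\arg\Lambda-t_-\pi/2>-\pi/2$. This is clear if $t_-=t_+$ is small. Otherwise, write $\arg\Lambda=\varphi-\varphi'$ with $\varphi'=-\arg(1-\bar\rho^2z)\in[0,\pi/2)$. Then $\arg\Lambda-t_-\pi/2=\pi/2-\varphi-\varphi'>-\pi/2$.

For a small $\nu>0$ and any $k>0$ define the continuous function
\[
\zeta(\theta,k)=\log\frac{k\cos\theta}{(\re be^{i\eta})_++\nu}+i\eta ,
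\]
which is real at $\theta=0$. By \eqref{eq:angles}, for each $k_0>1$ there is $\mu>0$ such that, for $|\theta|\le\pi/4$ and $1/k_0\le k\le k_0$, the number $\zeta=\zeta(\theta,k)$ satisfies
\begin{gather}
c_\zeta:=\re(e^{-i\theta}be^\zeta)\ge0,\qquad
\tfrac12\big(k\cos\theta-\re be^\zeta\big)^2-\re(\Lambda e^{2\zeta})\le-3\mu,\label{eq:zeta1}\\
\re(\zeta e^{-2i\theta})>0\quad\text{at }\theta=\pm\pi/4.\label{eq:zeta2}
\end{gather}

\paragraph{Step 2: the shifts.}
Fix a pair $(\tau,A)$ and positive numbers $\gamma,\kappa,\delta,L$. Note that $|W_t|\le R$ for $t\le T_n$, because $\pi_{T_n}$ would vanish otherwise. Choose a bounded real function $\ell_1$, depending only on $\ell$ and $\delta$, with $\|\ell-K\ell_1\|_\infty\le\delta$. This is possible since $\ell$ is a uniform limit of smooth functions vanishing near zero. Let $\chi(x)=\min(1,(x-1)_+/L)$ and $M=L+1+\|K\ell_1\|_\infty$. Define real progressive processes $h,\psi,g,w,q$ by
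\[
h=-\gamma a,\qquad\psi=\chi(Kh)=Kg,\qquad w=K(h+\ell_1-\kappa q),\qquad q=(e^w-e^M)_+ .
\]
Here $g$ is given by Lemma \ref{lem:kernel}(iii). It has a progressive version since $\int_0^tg\,ds=I^{1-\alpha}\psi(t)$. Any solution $w$ satisfies $w\le K(h+\ell_1)$, which is bounded by a constant on $[0,T_n]$. Truncating $q$ above that level gives a Lipschitz Volterra equation, so $w$ exists and is unique, and $q$ is bounded on $[0,T_n]$. None of these processes depends on $\eps$.

The bound on $w$ shows that $\psi=1$ wherever $q>0$. Hence, for any $\zeta\in\CC$,
\begin{equation}\label{eq:split}
e^{w+\zeta\psi}=e^\zeta q+e^{\zeta\psi+w\wedge M}.
\end{equation}
Parts (iii) and (i) of Lemma \ref{lem:kernel} give, on every initial interval,
\begin{equation}\label{eq:signs}
L\int g^2dt\le\int hg\,dt\le\frac1L\int h^2dt,\qquad\int q\,(h+\ell_1-\kappa q)\,dt\ge0 .
\end{equation}
(The second inequality follows from the first by Cauchy--Schwarz.)

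Let $\cB$ be the Banach space of complex progressive processes $D$ such that $|D|\le C(1+q)$ and $|KD|\le C$ for some constant $C$; the least such $C$ is the norm. For $P=(\eps,\zeta,D)\in\Sigma\times\CC\times\cB$ we add to $B$ the drift
\[
G=(h-\kappa q+\zeta g+D)/\eps .
\]
The shifted volatility is
\[
\tilde\sigma=e^{\ell+\eps(W+KG)-\eps^2v}=e^{w+\zeta\psi+\Delta+KD},\qquad\Delta:=\eps W-\eps^2v+\ell-K\ell_1 .
\]
The shifted integrand, including its Girsanov factor, is
\[
I(P)=\exp\Big(-\int G\,dB-\tfrac12\int G^2dt-b\int\tilde\sigma\,(dB+G\,dt)-\Lambda\int\tilde\sigma^2dt\Big)\quad\text{on }A.
\]
Put $p=\gamma/\eps$, $\lambda=\Lambda-b^2/2$ and $m=b\tilde\sigma+(-\kappa q+\zeta g+D)/\eps$, so that $G+b\tilde\sigma=-pa+m$. Completing the square and using \eqref{eq:broken}, we find
\begin{gather}
|I(P)|=\pi_\tau^{-\re p}\;\cE\Big(-\int\re m\,dB\Big)_T\;e^{U(P)},\label{eq:modulus}\\
U(P)=\int\Big[-\tfrac12\re(p^2-p)\,a^2-h\re(m/\eps)+\tfrac12(\im m)^2-\re(\lambda\tilde\sigma^2)\Big]dt .\label{eq:U}
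\end{gather}
The stochastic exponential in \eqref{eq:modulus} has integral at most one over $A$. It therefore suffices to bound $U$, which contains no stochastic integrals.

\paragraph{Step 3: independence of the shift.}
Let $\cO$ be the set of those $P$ for which there is a constant $C>0$ with $U(P)\le C-C^{-1}\int(a^2+q^2)dt$ almost surely on $A$. For $P\in\cO$ put $\cI(P)=\E[\one_AI(P)]$. Call $P\in\cO$ a \emph{base point} if $\eps,\zeta,D$ are real, $\eps<\gamma$ and $|\zeta|<L/4$.

\begin{lemma}\label{lem:cauchy}
The set $\cO$ is open and $\cI$ is holomorphic on it. At a base point, $e^{\Xi(\eps)}$ is integrable and $\cI(P)=\E e^{\Xi(\eps)}$. On each connected component of $\cO$ that contains a base point, the derivative of $\cI$ in $(\zeta,D)$ vanishes.
\end{lemma}

\begin{proof}
The processes $W$, $\psi$ and $KD$ are bounded, and $e^w\le q+e^M$. So for $P'$ near $P$ we have $|\tilde\sigma(P')|\le C(1+q)$ and $|\tilde\sigma(P')-\tilde\sigma(P)|\le C\|P'-P\|(1+q)$. With $\|g\|_2\le\gamma\|a\|_2/L$, this gives
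\[
|U(P')-U(P)|\le C\|P'-P\|\Big(1+\int(a^2+q^2)\,dt\Big).
\]
Thus $\cO$ is open, and by \eqref{eq:modulus} $\E[\one_A|I|]$ is locally bounded on it. Up to time $T_n$, the processes $G$ and $\tilde\sigma$ are holomorphic functions of $P$ with values in $L^\infty(\Omega;L^2[0,T])$. Their stochastic integrals have all exponential moments, so $\E[\one_{A_n}I(P)]$ is holomorphic. As a locally bounded pointwise limit of these functions, $\cI$ is holomorphic.

At a base point we apply Lemma \ref{lem:compress} with $G'=(-\kappa q+\zeta g+D)/\eps$ and $\Psi=e^\Xi$. By \eqref{eq:signs}, $\|\zeta g/\eps\|_{L^2[0,T_n]}\le p\sqrt n/4$. So we may take $Z_n=C(1+\sup_{[0,T_n]}q)$. Let $W^n$ be built from $B^n$ as $W$ is from $B$. On $[0,T_n]$ we have $W^n=W+KG$, and hence
\[
w=\eps W^n-\eps W+K\ell_1-\zeta\psi-KD\le\eps\|W^n\|+C .
\]
The law of $W^n$ under $\Q_n$ does not depend on $n$, which gives tightness. This proves the second claim.

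All real points near a base point are base points, and at these $\cI$ depends on $\eps$ only. The derivative of $\cI$ in $(\zeta,D)$ is thus a holomorphic function that vanishes on a non-empty open set of real points. It therefore vanishes on the whole component.
\end{proof}

We will use the lemma as follows. Suppose that $\eps\mapsto P(\eps)=(\eps,\zeta(\eps),D(\eps))$ is a \emph{continuous} map from a domain into such a component. Near any $\eps_0$ we have $\cI(P(\eps))=\cI(\eps,\zeta(\eps_0),D(\eps_0))$. So $\eps\mapsto\cI(P(\eps))$ is \emph{holomorphic}.

\paragraph{Step 4: the main estimate.}
Write $\theta=\arg\eps$, $k=\kappa/|\eps|$, $x=h/|\eps|$, $u=g/|\eps|$ and $d=D/|\eps|$.

\begin{lemma}\label{lem:main}
Fix $k_0>1$ and $C_0$. There is $C_1$ such that the following holds for all sufficiently small $\delta$ and all $L\ge L_0(\delta)$. Assume that $1/k_0\le k\le k_0$, $\zeta=\zeta(\theta,k)$, and
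\begin{equation}\label{eq:hyp}
|\eps|\le\delta\gamma\cos2\theta,\qquad|\Delta+KD|\le C_0\delta,\qquad|d|\le C_0\delta q+C_*
\end{equation}
for some constant $C_*$. Put $\varrho=\re(e^{-i\theta}b\tilde\sigma+e^{-2i\theta}d)-c_\zeta q$. Then $|\zeta|<L/4$, $|\varrho|\le C_1\delta q+C$, and on $A$,
\begin{equation}\label{eq:main}
U(P)\le-\delta\cos2\theta\,\|x\|_2^2-2\mu\|q\|_2^2-\int x\varrho\,dt+C .
\end{equation}
Here $C$ may depend on $\delta,L,C_*$. No constant depends on $\eps,\gamma,\kappa$ or $(\tau,A)$. If in addition $C_1^2\delta\le\mu\cos2\theta$, then $P\in\cO$.
\end{lemma}

\begin{proof}
Constants denoted $C_1$ depend only on the model, $z$, $k_0$ and $C_0$. Constants denoted $C_2$ may also depend on $\delta$, but not on $L$ or $C_*$.

By \eqref{eq:split} and \eqref{eq:hyp}, $|\tilde\sigma-e^\zeta q|\le C_1\delta q+C$. This gives the bound on $\varrho$. Since $m=b\tilde\sigma+e^{-i\theta}(-kq+\zeta u+d)$, it also gives, by Young's inequality,
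\[
\tfrac12(\im m)^2-\re(\lambda\tilde\sigma^2)\le\Big(\tfrac12(\im be^\zeta+k\sin\theta)^2-\re(\lambda e^{2\zeta})+C_1\delta\Big)q^2+C_2u^2+C .
\]
By \eqref{eq:hyp}, $\re(p^2-p)a^2\ge(1-\delta)\cos2\theta\;x^2$. So the first two terms in \eqref{eq:U} add up to at most
\[
\cos2\theta\,\big(-\tfrac12(1-\delta)x^2+kxq\big)-c_\zeta\,xq-\re(\zeta e^{-2i\theta})\,xu-x\varrho .
\]
The first bracket is at most $-2\delta x^2+(\frac12k^2+C_1\delta)q^2$.

Next consider $-c_\zeta xq$. If $q$ is not identically zero, then $\psi=Kg$ reaches the value one, so $1/|\eps|\le C_1\|u\|_2$. Hence, by \eqref{eq:signs} and $c_\zeta\ge0$,
\[
-c_\zeta\int xq\,dt\le-c_\zeta k\|q\|_2^2+\frac{c_\zeta}{|\eps|}\|\ell_1\|_2\|q\|_2\le(-c_\zeta k+\delta)\|q\|_2^2+C_2\|u\|_2^2 .
\]
Up to $C_1\delta$, the total coefficient of $\|q\|_2^2$ is
\[
\tfrac12k^2\cos2\theta-c_\zeta k+\tfrac12(\im be^\zeta+k\sin\theta)^2-\re(\lambda e^{2\zeta})
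=\tfrac12(k\cos\theta-\re be^\zeta)^2-\re(\Lambda e^{2\zeta}),
\]
where we used $c_\zeta=\cos\theta\re be^\zeta+\sin\theta\im be^\zeta$. By \eqref{eq:zeta1} this is at most $-3\mu$, and we take $C_1\delta\le\mu$.

Half of the term $-2\delta\cos2\theta\|x\|_2^2$ is used for the terms containing $u$. By \eqref{eq:signs}, $\int xu\,dt\ge0$ and
\begin{multline*}
-\delta\cos2\theta\,\|x\|_2^2-\re(\zeta e^{-2i\theta})\int xu\,dt+C_2\|u\|_2^2\\
\le-\Big(\delta L\cos2\theta+\re(\zeta e^{-2i\theta})-\frac{C_2}L\Big)\int xu\,dt .
\end{multline*}
By \eqref{eq:zeta2} and compactness, for large $L$ the bracket is positive for all $|\theta|\le\pi/4$ and all admitted $k$. This proves \eqref{eq:main}. The last claim follows from
\[
-x\varrho\le\tfrac12\delta\cos2\theta\;x^2+\frac{C_1^2\delta^2q^2+C^2}{\delta\cos2\theta}.\qedhere
\]
\end{proof}

\paragraph{Step 5: continuation to $\Sigma$.}
Fix $k_0>1$ and $\theta_0<\pi/4$, and let $\cU=\{1/k_0<|\eps|<k_0,\ |\theta|<\theta_0\}$. Apply Lemma \ref{lem:main} with $C_0=3$ and with $\delta$ so small that $C_1^2\delta\le\mu\cos2\theta_0$. Take $\kappa=1$, $\gamma$ large, and the pair of type (a) with $R=\delta/k_0$. Choose a bounded real function $v_1$ with $\|v-Kv_1\|_\infty\le\delta/k_0^2$, and set
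\[
P(\eps)=\big(\eps,\ \zeta(\theta,1/|\eps|),\ \eps^2v_1\big),\qquad\eps\in\cU .
\]
Then \eqref{eq:hyp} holds, so $P(\eps)\in\cO$. The map is continuous, and $P(\eps)$ is a base point for real $\eps$. By Step 3, $e^{\Xi(\eps)}$ is integrable for real $\eps\in\cU$, and $\cI(P(\eps))$ is a holomorphic extension of $f$ to $\cU$. The sets $\cU$ exhaust $\Sigma$.

\paragraph{Step 6: the estimate near the origin.}
In $\Sigma_r$, $\cos2\theta$ can be of order $|\eps|^2$, and the term $\int x\varrho\,dt$ in \eqref{eq:main} can no longer be absorbed. We remove it by a feedback choice of $D$.

Take $k_0=4$. The constant $C_0$ is determined below, independently of $\delta$ and $L$. We then fix $\delta$ and $L$ as in Lemma \ref{lem:main}, with $C_1^2\delta\le\mu$, and finally let $J$ be large. Use the pair of type (b), with $\kappa=\delta/J$ and $\gamma=J^2$, on the connected set
\[
\cU_J=\{\eps\in\Sigma:\ \delta/(4J)<|\eps|<\delta/J,\ \cos2\theta>J^{-3}\}.
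\]
There $1<k<4$, $|\eps|\le\delta\gamma\cos2\theta$ and $|\Delta|\le4\delta$. Let $\zeta=\zeta(\theta,k)$.

\emph{Construction of $D$.} If $b=0$ take $D=0$, so that $\varrho=0$. Otherwise let $\vartheta=\theta-\frac12(\varphi+\eta-\theta)$. By \eqref{eq:angles},
\[
n_\theta:=\cos(\vartheta-2\theta)=\cos(\varphi+\eta-\theta+\vartheta)=\cos\tfrac12(\varphi+\eta+\theta)\ge\cos\tfrac{7\pi}{16}>\tfrac16 .
\]
We look for $d=e^{i\vartheta}\hat d$ with $\hat d$ real and zero up to $\tau$. Put $y=|\eps|K\hat d$, so that $KD=e^{i\vartheta}y$. By \eqref{eq:split}, the condition $\varrho=0$ after $\tau$ becomes the scalar Volterra equation
\begin{equation}\label{eq:feedback}
y=|\eps|K\hat d,\qquad\hat d_t=-\one_{\{t>\tau\}}\big(q_t\Theta_t(y_t)+\Theta^0_t(y_t)\big),
\end{equation}
where
\begin{align*}
\Theta_t(y)&=n_\theta^{-1}\re\Big(e^{-i\theta}be^\zeta\big(\exp(\Delta_t+e^{i\vartheta}y)-1\big)\Big),\\
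\Theta_t^0(y)&=n_\theta^{-1}\re\Big(e^{-i\theta}b\exp\big(\zeta\psi_t+w_t\wedge M+\Delta_t+e^{i\vartheta}y\big)\Big).
\end{align*}
Let $\beta=|b|e^{\re\zeta}$. The choice of $\vartheta$ gives $\Theta_t'(y)=\beta(1+O(|\Delta_t|+|y|))$, with an absolute constant. So for small $\delta$ we have $\beta/2\le\Theta_t'\le2\beta$ on $[-100\delta,100\delta]$ and $|\Theta_t(0)|\le30\beta\delta$. Hence $\Theta_t$ has a zero $y_t^\circ$ with $|y_t^\circ|\le60\delta$. On the same interval $\Theta_t^0$ is bounded and Lipschitz, uniformly in $J$ and $\eps$.

Truncate the argument of $\Theta$ and $\Theta^0$ at $\pm100\delta$. Then \eqref{eq:feedback} is a Lipschitz equation on each $[0,T_n]$ and has a unique adapted solution. It has the form in Lemma \ref{lem:kernel}(ii), so $|y|\le60\delta+C|\eps|<100\delta$ for large $J$. The truncation is therefore inactive. We obtain $|\Delta|+|KD|\le104\delta$ and $|d|\le320\beta\delta q+C_*$. This is \eqref{eq:hyp}, with $C_0=\max(104,320\sup\beta)$ and with $C_*$ independent of $J$ and $\eps$.

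\emph{Continuity of $\eps\mapsto D\in\cB$.} As $\eps'\to\eps$ in $\cU_J$, the corresponding functions $\Theta$ and $\Theta^0$ converge uniformly in time, in the sample point and in $|y|\le100\delta$. Let $\bar y$ be the difference of the two solutions of \eqref{eq:feedback}. Since $\Theta'\ge\beta/2$, it satisfies $\bar y=K(Q(\bar y^\circ-\bar y)+\bar f)$ with $Q\ge0$, $\bar y^\circ=o(1)$ and $|\bar f|\le C|\eps|\|\bar y\|_\infty+o(1)$, uniformly. For large $J$, Lemma \ref{lem:kernel}(ii) gives $\bar y=o(1)$ uniformly. By \eqref{eq:feedback}, the two processes $\hat d$ then differ by $o(1)(1+q)$, as required.

\emph{Identification.} Since $x=0$ up to $\tau$ and $\varrho=0$ after $\tau$, \eqref{eq:main} shows that $P(\eps)=(\eps,\zeta,D)$ lies in $\cO$, and that
\begin{equation}\label{eq:Ubound}
U(P(\eps))\le C\quad\text{on }A,\text{ uniformly in }J\text{ and }\eps\in\cU_J .
\end{equation}
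For real $\eps\in\cU_J$, the segment $(\eps,\zeta,sD)$, $0\le s\le1$, lies in $\cO$ by the last claim of Lemma \ref{lem:main}. It joins $P(\eps)$ to the base point $(\eps,\zeta,0)$. By Step 3, $\cI(P(\eps))$ is holomorphic on $\cU_J$ and equals $f(\eps)$ for real $\eps$. So it equals $f$ throughout $\cU_J$.

\emph{Conclusion.} Up to time $\tau$, the processes $h,g,q,D$ vanish and $m=b\sigma$ is bounded, uniformly in $J$. On $\{W^*<J\}$ we have $\tau=T$, so $I(P(\eps))=e^{\Xi(\eps)}$. The complementary event lies in $\cF_\tau$. Since $|p|\le4J^3/\delta$, \eqref{eq:pitau} gives $\pi_\tau^{-\re p}\le2$. By \eqref{eq:modulus}, \eqref{eq:Ubound}, optional stopping and Cauchy--Schwarz,
\[
\E\big[\one_A|I(P(\eps))|;\,W^*\ge J\big]\le C\,\E\Big[\cE\Big(-\int\re m\,dB\Big)_\tau;\,W^*\ge J\Big]\le C\,\PP(W^*\ge J)^{1/2}.
\]
For any $r<\infty$, every small $\eps\in\Sigma_r$ lies in $\cU_J$ with $J=\lfloor\delta/(2|\eps|)\rfloor$, because $\cos2\theta>|\eps|^2/r^2$. We have thus proved \eqref{eq:approx} with
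\[
f_j(\eps)=\E\big[e^{\Xi(\eps)};\,j-1\le W^*<j\big].
\]
On this event the integrals in $\Xi$ may be stopped at $\tau_j$. For $|\eps|<\delta/j$, $\sigma$ is bounded on $[0,\tau_j]$, uniformly in $j$. So the stopped $e^\Xi$ is a uniformly bounded holomorphic function of $\eps$ with values in $L^2(\Omega)$. Hence $f_j$ is holomorphic and $|f_j|\le Ce^{-cj^2}$. By Proposition \ref{prop:reorder}, $\sum_j[\eps^n]f_j=\E[\eps^n]e^\Xi=c_n(z)$. Lemma \ref{lem:gevrey} with $r_0=\infty$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:bergomi}(ii) and (iii)}\label{sec:div}

We first note that $\E e^{-sX_T}=\infty$ for all $\eps,s>0$. It suffices to consider $s<1$. Since $e^{-sX_T}\cE(sY)_T=\exp(\frac12s(1-s)\angl Y_T)$, Cauchy--Schwarz gives
\[
\E\exp\big(\tfrac14s(1-s)\angl Y_T\big)\le(\E e^{-sX_T})^{1/2}.
\]
By Jensen's inequality, $\angl Y_T\ge c\exp(2\eps T^{-1}\int W_t\,dt)$. This variable is lognormal, so the left side is infinite.

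(ii) Let $P_n=e^{-\Pi_0}c_n$, a polynomial of degree at most $3n$. The set of $z$ at which \eqref{eq:series} has positive radius of convergence is the union over $j\ge1$ of the compact sets
\[
Z_j=\{|z|\le j:\ |P_n(z)|\le j^{n+1}\text{ for all }n\}.
\]
Suppose that some $Z_j$ has positive capacity. By Bernstein's lemma \cite[Theorem 5.5.7]{Ransford}, there is $C$ such that $\sup_{|z|\le1}|P|\le C^{\deg P}\sup_{Z_j}|P|$ for all polynomials $P$. So $|c_n(z)|\le C^{n+1}$ for $|z|\le1$, with a new $C$. By Proposition \ref{prop:reorder} and Cauchy's estimate,
\[
\big|[\eps^n]\,\E X_T^m/m!\big|=\big|[z^m]c_n(z)\big|\le C^{n+1}.
\]
Each moment is entire in $\eps$, so $|\E X_T^m|\le2C\,m!$ for $0<\eps<1/(2C)$. Then $\E\cosh(X_T/2)<\infty$, a contradiction.

(iii) At $z=1$ all forests \eqref{eq:forests} vanish, so the series \eqref{eq:series} and its Borel sum are identically one. But for $\rho>0$ and $\eps>0$ the model \eqref{eq:model} has $\E e^{X_T}<1$, by \cite[Theorem 1(2)]{Gassiat}. \qed

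\section{Relation to other works}

Expansions in the volatility of volatility go back to Lewis \cite{Lewis} and Bergomi--Guyon \cite{BG}; see Fukasawa \cite{Fukasawa} for rigorous low-order asymptotics. Their organisation by trees is due to Al\`os, Gatheral and Radoi\v{c}i\'c \cite{AGR}. It was unified in \cite{FGR} with the cumulant recursion of Lacoin, Rhodes and Vargas \cite{LRV}. Friz and Gatheral \cite{FG} compute the first trees in the rough Bergomi model. Bourgey and Gatheral \cite{BoG} give an all-order recursion for the smile, as an identity of formal series. Their $\eps$ counts the forest index. Ours is the model parameter, as in \cite{BG}, so that each tree is itself expanded. Lewis and Pirjol \cite{LP} proved divergence of the short-maturity expansion in the uncorrelated lognormal SABR model, from an explicit integral formula. We know of no earlier summability result for the rough Bergomi model.

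Gassiat \cite{Gassiat} proved that the price is a martingale exactly when $\rho\le0$, and that its moments of order above $1/(1-\rho^2)$ are infinite. Part (iii) of Theorem \ref{thm:bergomi} is a direct consequence of his theorem, and the non-explosion argument in Lemma \ref{lem:cauchy} is of the kind he uses. Finiteness of the moments below the threshold is not new either; see Bourdon and Jeannin \cite{BJ}. It comes out of our proof and is not used as an input.

For $E=\R$, Theorem \ref{thm:tube} is a statement about the heat equation, for which Borel summability was characterised by Lutz, Miyake and Sch\"afke \cite{LMS}. See Michalik \cite{Michalik} for $\R^d$, and Harg\'e \cite{Harge} and Albeverio--Smii \cite{AS} for heat kernels with potentials and related diffusions. In finite dimension one can integrate against the Gaussian density with complex variance. Its total variation is $(\cos2\theta)^{-d/2}$, so that argument gives nothing as $d\to\infty$. Formula \eqref{eq:rep} replaces it.

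Several ingredients are classical. The separation into small and large fields behind Lemma \ref{lem:gevrey} is standard in constructive field theory, where Borel summability has long been known for particular interactions, see e.g.\ \cite{EMS}. The process $a$ is the drift of a Doob transform, or F\"ollmer drift \cite{Follmer}. Lemma \ref{lem:kernel}(i) is the one-sided form of the C\'ordoba--C\'ordoba inequality \cite{CC}, and Lemma \ref{lem:kernel}(iii) is the Markov property of the stable Dirichlet form. The capacity argument in Section \ref{sec:div} follows Lelong \cite{Lelong}.

\section{Examples}

\subsection{Option prices under rough Bergomi}

Let $\rho\le0$, and let $\hat f(t;z)$ be the analytic continuation along $t>0$ of $\sum_nc_n(z)t^{n/2}/\Gamma(1+n/2)$. It depends only on the forests. Insert Theorem \ref{thm:bergomi}(i) in Lewis' formula \cite{Lewis}, which is the expectation of the identity
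\[
\min(e^x,e^k)=\frac{e^{k/2}}{2\pi}\int_\R\frac{e^{-iuk}e^{(1/2+iu)x}}{u^2+1/4}\,du .
\]
For every log-strike $k$ and every $\eps>0$ we obtain the put price as an iterated integral,
\begin{equation}\label{eq:price}
\E(e^k-e^{X_T})_+=e^k-\frac{e^{k/2}}{2\pi}\int_\R\frac{e^{-iuk}}{u^2+1/4}\Big(\int_0^\infty e^{-t}\hat f(\eps^2t;\tfrac12+iu)\,dt\Big)du .
\end{equation}
The summation here precedes the Fourier inversion. For $\rho<0$ we do not know whether the expansion of the price at a fixed strike is itself Borel summable, because our estimates are not uniform in $u$. For $\rho=0$ it is, as we show next.

\subsection{Uncorrelated smiles, volatility swaps and VIX futures}\label{sec:smile}

Let $W$ be \emph{any} continuous centred Gaussian process with variance $v$, and define $\sigma$ by \eqref{eq:model}. This includes multi-factor Bergomi models. The integrated variance is $V(\eps,\eps W)$, where
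\[
V(\eps,x)=\int_0^T\xi_0(t)\,e^{2x(t)-2\eps^2v(t)}dt .
\]
This function is holomorphic, and $\re V>0$ when $\|\im x\|_\infty<\pi/8$ and $|\eps|^2\|v\|_\infty<\pi/8$.

\begin{cor}
Assume that $W$ is independent of the Brownian motion driving the price. Then, at each strike and on some interval $(0,r_1)$, the implied variance is the Borel sum of its Bergomi--Guyon expansion in powers of $\eps$.
\end{cor}

\begin{proof}
We have $\E\min(e^{X_T},e^k)=\E\Phi_k(V(\eps,\eps W))$, where
\[
\Phi_k(V)=\frac{e^{k/2}}{2\pi}\int_\R\frac{e^{-iuk-(u^2+1/4)V/2}}{u^2+1/4}\,du
\]
is bounded and holomorphic for $\re V>0$. So Theorem \ref{thm:tube} applies to the price. For $V>0$ the derivative $\Phi_k'(V)$ is a non-zero Gaussian integral. Apply Remark \ref{rmk:comp} to the local inverse of $\Phi_k$.
\end{proof}

Taking $F=\sqrt V$ in Theorem \ref{thm:tube} shows that the volatility swap $\E\angl X_T^{1/2}$ is the Borel sum of its expansion for $\eps^2\|v\|_\infty<\pi/8$, whatever the correlations. The same holds for the VIX future with expiry $T$, on replacing $W$ by the Gaussian process $u\mapsto\E_TW_u$ on the VIX window.

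\subsection{KPZ with smooth Gaussian noise}

Let $\xi$ be a smooth centred Gaussian field on $[0,T]\times\mathbb T^d$. Let $\mathrm E^x$ denote expectation over an independent Brownian motion $B$ started at $x$. The Cole--Hopf solution of the backward KPZ equation with coupling $\lambda$ and zero terminal data satisfies
\[
\lambda h(0,x)=F(\lambda\xi),\qquad F(\phi)=\log\mathrm E^x\exp\int_0^T\phi(s,B_s)\,ds .
\]
For a fixed noise, the Taylor series in $\lambda$ is the Wild tree expansion. By \cite{FGR} it converges for small $\lambda$, but the radius depends on the noise, so this does not justify averaging it term by term.

If $\|\im\phi\|_\infty<1/T$, the expectation inside the logarithm has real part at least $e^{-T\|\phi\|_\infty}\cos1$. So $F$ is holomorphic on this tube, with $|F(\phi)|\le T\|\phi\|_\infty+C$. Theorem \ref{thm:tube}, applied to the powers of $F$ with $r_0=\infty$, gives the following.

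\begin{cor}
In every dimension $d$ and for every integer $m\ge1$, the moment $\E(\lambda h(0,x))^m$ is the Borel sum, for all couplings $\lambda\in(0,\infty)$, of the series obtained by averaging the $m$-th power of the Wild expansion term by term.
\end{cor}

\end{document}
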